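\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IZ{{\mathbb Z}}
\def\pQ{\partial Q}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Exact asymptotics of correlations\\ in slowly mixing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chernov and Zhang bounded the correlations of the collision map by
$(\ln n)^2/n$ for semi-dispersing tables and stadia, and by
$(\ln n)^3/n^2$ for Bunimovich flowers. The logarithms have since
been removed, and asymptotic formulas are known for observables
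supported on the inducing set. Here we find the leading term for
arbitrary piecewise H\"older observables, with an error that is
smaller by a power of $n$. We treat rectangles with smooth
scatterers, generic flowers, and all straight and skewed stadia.
The leading coefficient is an explicit bilinear form in the values
of the observables on the trapped orbits. For tables with rate
$1/n$ it is periodic in $n$, and in general not constant.
\end{abstract}

\section{Introduction}

In many chaotic billiards the particle can spend a long time near a
family of orbits that are not hyperbolic. It may bounce between the
flat sides of a stadium, fly along a corridor between scatterers,
or slide along a circular arc. Such traps are compatible with
ergodicity and mixing \cite{Bu}, but they reduce the decay of
correlations to a power law.

The first rigorous upper bounds were based on Young's towers
\cite{Y98,Y99}. Markarian \cite{M04} obtained $\cO(n^{-1}\ln^2n)$
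for the stadium. Chernov and Zhang \cite{CZ05} proved the same
bound for semi-dispersing tables and skewed stadia, and
$\cO(n^{-2}\ln^3n)$ for flowers. They later removed the logarithms
from the bounds of the first kind \cite{CZ08}. For the removal of
the logarithms in the case of flowers, see B\'alint and
Kom\'alovics \cite{BK}, and also Vaienti and Zhang \cite{VZ}.

Less is known about the actual size of correlations. B\'alint and
Gou\"ezel \cite{BG} deduced from a limit theorem that in the
stadium the autocorrelation of a typical observable is not
$o(1/n)$. Bruin, Melbourne and Terhesiu \cite{BMT} proved the
asymptotics $c\,n^{-1}\int f\int g$ for stadia and semi-dispersing
tables, and formulas of this type for semi-dispersing tables and
flowers are given in \cite{VZ}. These asymptotic formulas concern
observables $f,g$ supported on the inducing set, which in
particular vanish on the traps. This excludes the free path, the
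position of the particle and most other natural observables.

In this paper we drop the restriction on the supports and obtain a
power saving in the error. The answer takes a different form. It
depends on the values of $f$ and $g$ along the traps, and $n$ times
the correlation need not converge. In the stadium, for example, it
has one limit along even times and another along odd times.

The proof has two parts. First we show, for general hyperbolic
maps, that the correlation of two functions of zero mean comes
almost entirely from the orbits that visit the inducing set only a
few times. This requires one estimate on pairs of long excursions,
which we reduce to quantities already computed in \cite{CZ05}.
Then we integrate over those orbits in each table. The Young tower
and the growth lemma for the induced maps are taken from
\cite{CZ05,C99}, and the renewal theorem from \cite{Sa,G}. These
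results are stated where they are used.

\section{Statement of results}
\label{secSR}

Let $Q$ be a planar billiard table and $\cM=\pQ\times[-\pi/2,\pi/2]$
its collision space, with arc length $r$ and angle of reflection
$\varphi$ as coordinates. The collision map $\cF$ preserves the
probability measure
$$
   d\mu=\frac{\cos\varphi\,dr\,d\varphi}{2|\pQ|}.
$$
As in \cite{CZ05}, an \emph{observable} is a function on $\cM$ that
is H\"older continuous, or piecewise H\"older continuous with the
singularities of some $\cF^k$. Subtracting constants does not change
correlations, so \emph{we always assume that}
$\int f\,d\mu=\int g\,d\mu=0$, and we write
$$
   \cC_n(f,g)=\int_{\cM}(f\circ\cF^n)\,g\,d\mu .
$$
In Theorems 1--3, $\delta>0$ depends on the table and on the
H\"older exponent $\eta\in(0,1]$ of $f$ and $g$. The implied
constants depend on the table, $f$ and $g$.

Most of our traps are one-parameter families of periodic orbits.
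Such a family consists of curves $\Sigma_i$, $i\in\IZ/q\IZ$, with
$\cF\Sigma_i=\Sigma_{i+1}$. We call $\Sigma=(\Sigma_i)$ a
\emph{band}. If $\tau$ is the mean free path along its orbits, we put
\beq\label{Bn}
   B_n(\Sigma)=\frac{1}{2|\pQ|\,\tau}\sum_{i\in\IZ/q\IZ}
   \Bigl(\int_{\Sigma_{i+n}}f\cos\varphi\,dr\Bigr)
   \Bigl(\int_{\Sigma_i}g\cos\varphi\,dr\Bigr).
\eeq
This is a $q$-periodic function of $n$.

First let $Q$ be a rectangle $\cR=[0,w_1]\times[0,w_2]$ with
finitely many (at least one) convex scatterers removed. The
scatterers have $C^3$ boundaries of positive curvature, and their
closures are disjoint from each other and from $\partial\cR$.
Repeated reflections in the sides of $\cR$ produce an array of
scatterers with period lattice $2w_1\IZ\times2w_2\IZ$. Collisions
with $\partial\cR$ become crossings of grid lines, and $f,g$ lift to
functions of these crossings.

A \emph{corridor} is a maximal open strip free of scatterers,
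together with one of its two directions. We identify corridors that
differ by a lattice translation; then there are finitely many. Let
$\mathbf e=(2w_1k_1,2w_2k_2)$ be the shortest lattice vector in the
direction of a corridor, and put $q=2|k_1|+2|k_2|$ and
$\tau=|\mathbf e|/q$. A crossing by which the particle enters
$\cR+(i_1w_1,i_2w_2)$ gets the label $\epsilon_1i_1+\epsilon_2i_2$
modulo $q$, where $\epsilon_j=1$ if $k_j\ge0$ and $\epsilon_j=-1$
otherwise. Let $\Sigma_i$ consist of the crossings with label $i$
made by the lines of direction $\mathbf e$ in the strip, modulo
translation by $\mathbf e$. This is the band of the corridor.

\begin{theorem}\label{T1}
For these semi-dispersing tables,
$$
   \cC_n(f,g)=\frac1{4n}\sum_{\Sigma}B_n(\Sigma)+\cO(n^{-1-\delta}),
$$
where the sum is over the bands of all corridors.
\end{theorem}

Next let $Q$ be a \emph{flower}, that is, a table satisfying the
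assumptions of \cite[Theorem~2]{CZ05}. Its boundary components are
dispersing or focusing, and there are no cusps. Each focusing
component is a circular arc shorter than a semicircle, whose closed
disk meets $\pQ$ in that arc only. The table is generic in the sense
of \cite[Section~8]{CZ05}, where a complexity bound is assumed.

Let $\Gamma$ be a focusing arc with one of its two orientations, of
radius $\rho_\Gamma$ and length $L_\Gamma$. We measure
$r\in(0,L_\Gamma)$ along the orientation, and denote by $f_\Gamma(r)$
the limit of $f$ at the positively oriented tangent vector at $r$.

\begin{theorem}\label{T2}
For flowers,
$$
   \cC_n(f,g)=\frac{1}{8|\pQ|\,n^2}\sum_\Gamma\frac1{\rho_\Gamma^2}
   \iint\limits_{0<r<r'<L_\Gamma}(r'-r)\,f_\Gamma(r')\,g_\Gamma(r)\,dr\,dr'
   +\cO(n^{-2-\delta}),
$$
where the sum is over all oriented focusing arcs.
\end{theorem}

Lastly let $Q$ be a stadium, bounded by two circular arcs and two
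common tangents. If the tangents are parallel, the stadium is
\emph{straight}. It has one band, formed by the orbits perpendicular
to the flat sides. Here $q=2$, and we set $p=1$.

Otherwise $Q$ is a \emph{skewed} stadium, or \emph{drive-belt}. Let
$\gamma\in(0,\pi)$ be the angle of the part of the larger circle
that is missing from $\pQ$. For every reduced fraction
$j/q\in(0,1)$ with $2\pi/q>\gamma$ there is a band, formed by the
orbits of rotation number $j/q$ that stay on the larger arc. For
this band we set $p=q$. To each band of either type we assign the
numbers
\beq\label{y}
   \lambda=4p-1,\qquad
   y_\Sigma=\frac{2\lambda\ln\lambda}{\lambda^2-1}<1 .
\eeq

\begin{theorem}\label{T3}
For all straight and skewed stadia,
$$
   \cC_n(f,g)=\frac1n\sum_\Sigma\frac{1+y_\Sigma}{1-y_\Sigma}\,B_n(\Sigma)
   +\cO(n^{-1-\delta}).
$$
\end{theorem}

Consider, for instance, the straight stadium with arcs of radius $1$
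and flat sides of length $\ell$. Let $I_+(f)$ and $I_-(f)$ be half
the sum and half the difference of the averages of $f(r,0)$ over the
two flat sides. Theorem~\ref{T3} reads
$$
   \cC_n(f,g)=\frac{c_\ell}{n}\Bigl(I_+(f)I_+(g)+(-1)^nI_-(f)I_-(g)\Bigr)
   +\cO(n^{-1-\delta}),
$$
where
$$
   c_\ell=\frac{4+3\ln3}{4-3\ln3}\cdot\frac{\ell^2}{4(\pi+\ell)} .
$$
A function supported on the inducing set equals, after centering,
minus its mean on the band. So this contains the formula of
\cite{BMT}.

We note two consequences. The series $\sum|\cC_n(f,f)|$ converges if
and only if $I_+(f)=I_-(f)=0$, although $I_+(f)=0$ alone gives the
usual central limit theorem \cite{BG}. Also,
$$
   \int\Bigl(\sum_{k<n}f\circ\cF^k\Bigr)^2d\mu
   =2c_\ell\,I_+(f)^2\,n\ln n+\cO(n).
$$
The coefficient is twice the variance of the Gaussian limit in
\cite{BG}. The same doubling is known for billiards with cusps
\cite{BCD}.

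\section{Correlation analysis}
\label{secCA}

In this section $\cF$ is any invertible mixing transformation of a
probability space $(\cM,\mu)$, and $F=\cF^R$ is the first return map
to a set $M\subset\cM$. We regard $R$ as a function on $M$ only. The
constants $C,c,\delta>0$ and $\theta\in(0,1)$ may change from line
to line.

We assume that $F$ has a Young tower with exponential tails
\cite{Y98}, and we work with its natural extension. Thus there are a
countable alphabet $\cA$, a probability $\IP$ on $\cA^{\IZ}$ invariant
under the shift $S$, a positive integer function $\sigma$, and a map
$\pi\colon\cA^\IZ\to M$ with $\pi S\omega=F^{\sigma(\omega)}\pi\omega$,
which have the following properties.

\medskip\noindent{\bf (Y1)} The corresponding one-sided shift is a
Gibbs--Markov map with full branches. In particular, if $\cL$ is its
transfer operator and $\|\cdot\|$ the Lipschitz norm in the symbolic
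metric, then $\|\cL^k1_Z\|\le C\,\IP(Z)$ for every cylinder $Z$ of
length $k$.

\medskip\noindent{\bf (Y2)} We have $\IP(\sigma>k)\le C\theta^k$. The
numbers $\sigma$ and $R_i=R(F^i\pi\omega)$, $0\le i<\sigma$, depend
only on $\omega_0$. Put $\Phi=\sum_{i<\sigma}R_i$ and
$\bar\Phi=\IE\,\Phi$, and give the tower
$\Delta=\{(\omega,l)\colon0\le l<\Phi(\omega)\}$ the measure
$\mu_\Delta=(\IP\times\text{counting})/\bar\Phi$. Then
$(\omega,l)\mapsto\cF^l\pi\omega$ carries $\mu_\Delta$ to $\mu$.

\medskip\noindent{\bf (Y3)} The lift of $f$ to $\Delta$ is bounded,
and $|f(\omega,l)-f(\omega',l)|\le C\theta^j$ whenever
$\omega_i=\omega_i'$ for $|i|\le j$. The same holds for $g$.

\medskip
This is the structure that \cite{CZ05} provides for the tables and
observables of Section~\ref{secSR}; see also \cite[Sections 7, 8]{BMT}.
We supplement that construction at two points, in
Sections~\ref{secT1} and~\ref{secT3}. We use the same letters for
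$\cF$, $f$, $g$, for subsets of $\cM$, and for their lifts to $\Delta$.

Suppose that for some $a>0$ and $b\ge1$, and all $s,t>0$ and $k\ge1$,
\beq\label{tail}
   \mu(R\ge t)\le Ct^{-a-1},
\eeq
\beq\label{pair}
   \mu(R\ge s,\ R\circ F^k\ge t)\le C\,(\theta^ks^{-b}+s^{-a-1})\,t^{-a}.
\eeq
Define the set of \emph{trapped points}
$$
   \cT_{n,K}=\bigl\{x\in\cM\colon\ \#\{1\le i\le n\colon\cF^ix\in M\}\le K\bigr\}.
$$
Sets of this kind appear as error terms in \cite{CZ05,VZ}. For
functions of zero mean they carry the main term.

\begin{theorem}\label{T4}
Assume {\rm(Y1)--(Y3)}, \eqref{tail} and \eqref{pair}, and let $f,g$
have zero mean. Then for $0\le K\le\ln n$
$$
   \Bigl|\cC_n(f,g)-\int_{\cT_{n,K}}(f\circ\cF^n)\,g\,d\mu\Bigr|
   \le Cn^{-a}\,(\theta^K+n^{-\delta}).
$$
If $b>1$, the term $\theta^K$ can be omitted, so one may take $K=0$.
\end{theorem}

We first show that a tall column of $\Delta$ consists mostly of its
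longest excursion and a few neighboring ones. The idea of
conditioning on the longest excursion comes from \cite{SV,CZ08}.

\begin{lemma}\label{L5}
There is $\kappa>0$ such that for $m\ge1$ and $k\ne0$
$$
   \int_{R\ge m}\min(R\circ F^k,2m)\,d\mu\le Cm^{-a}(\theta^{|k|}+m^{-\kappa}).
$$
If $b>1$, the term $\theta^{|k|}$ can be omitted.
\end{lemma}

\begin{proof}
We may assume $b\le a+1$. Put $\eps=\theta^{|k|}m^{1-b}+m^{-a}$. For
$0<z\le2$,
$$
   \mu(R\ge m,\ R\circ F^k\ge zm)\le Cm^{-a-1}\min(1,\eps z^{-a-1}).
$$
Indeed, the first bound is \eqref{tail}. The second is \eqref{pair}
with $(s,t)=(m,zm)$ if $k>0$ and, by invariance, with $(s,t)=(zm,m)$
if $k<0$. Integration against $m\,dz$ gives $Cm^{-a}\eps^{1/(a+1)}$.
\end{proof}

Let $i_*$ be the first index at which $R_i$, $0\le i<\sigma$, attains
its maximum $R_*$, and put $\Phi_K'=\sum_{|i-i_*|>K}R_i$.

\begin{lemma}\label{L6}
For all $K\ge0$,
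\beq\label{cluster}
   \IE\bigl(\Phi_K'\,1_{\Phi>n}\bigr)\le Cn^{-a}(\theta^K+n^{-\delta}),
\eeq
where $\theta^K$ can be omitted if $b>1$. Moreover,
$\IP(\Phi>n)\le Cn^{-a-1}$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $(a+\kappa-\eps)/(1+\eps)>a$. Where
$\sigma>R_*^\eps$ we have $\Phi\le\sigma^{1+1/\eps}$. By (Y2), the
contribution of this set to \eqref{cluster} decays faster than any
power of $n$. On the remaining set, $\Phi>n$ implies
$R_*>n^{1/(1+\eps)}$.

Split the remaining set according to $m\le R_*<2m$, where $m$ is a
power of $2$, and put $K_m=\max(K,\lfloor n/(12m)\rfloor)$. If
$K_m>K$, the excursions with $|i-i_*|\le K_m$ have total length at
most $6K_mm\le n/2$, so $\Phi>n$ implies $\Phi\le2\Phi_{K_m}'$. In
either case $\Phi'_K1_{\Phi>n}\le2\Phi'_{K_m}$.

By (Y2), $\IE\sum_{i<\sigma}\psi(F^i\pi\omega)=\bar\Phi\int_M\psi\,d\mu$
for every $\psi\ge0$. Hence the contribution of a given $m$ is at most
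$$
   2\bar\Phi\sum_{K_m<|k|\le(2m)^\eps}\int_{R\ge m}\min(R\circ F^k,2m)\,d\mu
   \le Cm^{-a}\bigl(\theta^{K/2}\theta^{n/(24m)}+m^{\eps-\kappa}\bigr).
$$
Summing over the powers of two $m>\frac12n^{1/(1+\eps)}$ gives
\eqref{cluster}. Finally, $\Phi=R_*+\Phi_0'$, so
$$
   \IP(\Phi>n)\le\bar\Phi\,\mu(R\ge n/2)
   +\tfrac2n\,\IE(\Phi_0'1_{\Phi>n})\le Cn^{-a-1}. \qedhere
$$
\end{proof}

Put $\Phi^{(j)}=\sum_{i<j}\Phi\circ S^i$. By Lemma~\ref{L6},
\beq\label{Phij}
   \IP(\Phi^{(j)}\ge u)\le j\,\IP(\Phi\ge u/j)\le Cj^{a+2}(u+1)^{-a-1}.
\eeq
For a point of $\Delta$, let $\nu_n$ be the number of its visits to
the base $\{l=0\}$ at the times $1,\dots,n$. If $1\le\nu_n\le j$ and
the first visit is at time $u$, then $\Phi\ge u$ and
$\Phi^{(j)}\circ S>n-u$. So (Y1) and \eqref{Phij} give
\beq\label{few}
   \mu_\Delta(1\le\nu_n\le j)
   \le Cj^{a+2}\sum_{u=1}^nu^{-a-1}(n-u+1)^{-a-1}\le Cj^{a+2}n^{-a-1}.
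\eeq

For orbits with many visits we use the renewal theorem of Sarig
\cite{Sa} and Gou\"ezel \cite[Theorem~1.1]{G}, applied to $\Phi/d$,
where $d$ is the greatest common divisor of the values of $\Phi$. Put
$\cL_t\psi=\sum_{k\ge0}\cL^k(1_{\Phi^{(k)}=t}\,\psi)$. The theorem
says that (Y1) and $\IP(\Phi>n)=\cO(n^{-a-1})$ imply
\beq\label{renewal}
   \Bigl\|\cL_t\psi-c_t\int\psi\,d\IP\Bigr\|\le C\zeta(t)\|\psi\|,
   \qquad \zeta(t)=(t+1)^{-a-1}\sum_{k=1}^{t+1}k^{-a},
\eeq
where $c_t=0$ unless $d$ divides $t$, and
$c_{dt}=d/\bar\Phi+(d/\bar\Phi)^2\sum_{k>t}\IP(\Phi>dk)$.

\begin{lemma}\label{L7}
$\displaystyle\int_{\nu_n\ge1}(f\circ\cF^n)\,g\,d\mu_\Delta=\cO(n^{-a-\delta})$.
\end{lemma}

\begin{proof}
The normalized restriction of $\mu_\Delta$ to
$\{l\equiv i\bmod d\}$ projects to an $\cF^d$-invariant probability
that is absolutely continuous with respect to $\mu$. By mixing it
equals $\mu$. So $f$ and $g$ have zero integral over each of these $d$
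sets.

Take $j=\lceil C\ln n\rceil$ such that $\theta^j\le n^{-a-1}$ in (Y3).
Replace $f(\cdot,l)$ and $g(\cdot,l)$ by their conditional
expectations given $\omega_{-j},\dots,\omega_j$. This preserves the
zero integrals and costs $\cO(n^{-a-1})$. By \eqref{few} we may also
discard the points with $\nu_n\le2j$.

An orbit with $\nu=\nu_n>2j$ starts in column $0$ and ends in column
$\nu$. Write $n=u+t+w$, where the orbit enters column $j+1$ at time
$u$ and column $\nu-j$ at time $u+t$. The initial value of $g$ is a
function $G_u$ of the block $\omega_{-j}\dots\omega_j$. The final
value of $f$ is a function $H_w$ of the block
$\omega_{\nu-j}\dots\omega_{\nu+j}$. We set these functions equal to
zero on blocks incompatible with $u$ or $w$. The two blocks are
disjoint, and the columns between them have total height $t$.
Regarding $G_u$ and $H_w$ as functions of the first $2j+1$ symbols of
a one-sided sequence, we get
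\beq\label{conv}
   \bar\Phi\int_{\nu_n>2j}(f\circ\cF^n)\,g\,d\mu_\Delta
   =\sum_{u+t+w=n}\int H_w\cdot\cL_t\cL^{2j+1}G_u\,d\IP .
\eeq
(For the one-sided version of this formula see \cite[Section~4]{BMT}.)

The function $G_u$ vanishes unless the columns $0,\dots,j$ have total
height at least $u$, and similarly for $H_w$. By (Y1) and
\eqref{Phij}, with $D=Cj^{a+2}$,
$$
   \|\cL^{2j+1}G_u\|\le C\!\int|G_u|\,d\IP\le D(u+1)^{-a-1},\qquad
   \int|H_w|\,d\IP\le D(w+1)^{-a-1}.
$$
Put $\delta_0=\frac12\min(a,1)$. Then $\zeta(n)=\cO(n^{-a-\delta_0})$,
and this order is preserved under convolution with a sequence of
order $n^{-a-1}$. So by \eqref{renewal} the sum \eqref{conv} equals
$$
   (\alpha*c*\beta)_n+\cO(D^2n^{-a-\delta_0}),\qquad
   \alpha_u=\int G_u\,d\IP,\quad\beta_w=\int H_w\,d\IP .
$$
Modulo $d$, the number $u$ is minus the initial level and $w$ is the
final level. Hence $\alpha$ and $\beta$ have zero sum over each
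residue class.

Put $c'_t=c_t-c_{t-d}$, with $c_t=0$ for $t<0$, so that
$|c_t'|\le C(t+1)^{-a-1}$. Then $\alpha*c=\tilde\alpha*c'$, where
$$
   \tilde\alpha_k=\sum_{u\le k,\ u\equiv k}\alpha_u
   =-\sum_{u>k,\ u\equiv k}\alpha_u=\cO\bigl(D(k+1)^{-a}\bigr).
$$
Consider $\sum_{w\le n}\beta_w\tilde\alpha_{n-w}$. The terms with
$w>n/2$ give $\cO(D^2\zeta(n))$. For $w\le n/2$ in the residue class
of $i\in\{0,\dots,d-1\}$ we have
$\tilde\alpha_{n-w}=\tilde\alpha_{n-i}+\cO(Dwn^{-a-1})$, and the sum
of these $\beta_w$ is $\cO(Dn^{-a})$. As $n^{-2a}\le C\zeta(n)$, these
terms also give $\cO(D^2\zeta(n))$. Convolving with $c'$, we find
$(\alpha*c*\beta)_n=\cO(D^2n^{-a-\delta_0})$. Since $D$ is bounded by
a power of $\ln n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma~\ref{L7} it is enough to bound the measure of the symmetric
difference of $\{\nu_n=0\}$ and $\cT_{n,K}$. Every visit to the base
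is a visit to $M$. So $\cT_{n,K}\setminus\{\nu_n=0\}$ lies in
$\{1\le\nu_n\le K\}$, and \eqref{few} applies.

Now let $(\omega,l)\in\{\nu_n=0\}\setminus\cT_{n,K}$. Then $\Phi>n$,
and at least one of the levels $l$, $l+n$ belongs to an excursion with
$|i-i_*|>\lfloor K/2\rfloor$. For each $\omega$ there are at most
$2\Phi'_{\lfloor K/2\rfloor}$ such $l$, and \eqref{cluster} applies.
\end{proof}

\section{A practical criterion}
\label{secPC}

We now reduce \eqref{pair} to conditions on one iterate of $F$. Let
$F$ be a map to which the scheme of \cite[Sections 4--6]{CZ05}
applies, and let $\cS_k$ be the singularity set of $F^k$. Unstable
manifolds are always homogeneous. Their length $|\cdot|$ is taken in
the metric in which the expansion estimates of \cite{CZ05} are made.
On focusing arcs this is the $p$-metric $\cos\varphi\,|dr|$.

We use two standard consequences of that scheme; see \cite{C99} and
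\cite[Chapter~5]{CM}. The first is \emph{bounded distortion}. If $W$
is an unstable manifold and $W'$ is a component of
$W\setminus\cS_k$, then the expansion of $F^k$ on $W'$ is constant up
to a bounded factor. The conditional density of $\mu$ on a maximal
unstable manifold $W$ is $1/|W|$ up to a bounded factor. The second is
the \emph{growth lemma}:
\beq\label{growth}
   \sum_{W'}\frac{|W'|}{|F^kW'|}\le C(\theta^k+|W|),\qquad k\ge0,
\eeq
where the sum is over all these components. It is obtained by
iterating the expansion estimate and subdividing long curves.

Denote by $W_i$ the components of $W\setminus\cS_1$, on each of which
$R$ is constant, and put $\Lambda_i=|FW_i|/|W_i|$.

\begin{lemma}\label{L8}
Assume \eqref{tail}. Suppose that for all large $m$ and every unstable
manifold $W$
\beq\label{C1}
   |W\cap\{R\ge m\}|\le Cm^{-a},
\eeq
\beq\label{C2}
   \sum_{i\colon m\le R(W_i)<2m}\Lambda_i^{-1}
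   \le Cm^{-b}\bigl(1+m^{a+1}|W\cap\{R\ge cm\}|\bigr).
\eeq
Then \eqref{pair} holds.
\end{lemma}

\begin{proof}
By \eqref{growth}, both hypotheses extend to all $m>0$. Let $W(x)$ be
the maximal unstable manifold through $x$, and $\hat\mu$ the factor
measure on these manifolds. We first check that
\beq\label{Z}
   \int|W|^{-1}\,d\hat\mu(W)<\infty .
\eeq
Put $\psi(x)=\min(A,|W(x)|^{-1})$. By \eqref{growth}, the conditional
mean of $\psi\circ F^k$ on $W$ is at most
$\min(A,C\theta^k/|W|+C)$. Letting $k\to\infty$ and using invariance
gives $\int\psi\,d\mu\le C$. Now let $A\to\infty$.

By \eqref{growth}, \eqref{C1} and bounded distortion, every unstable
manifold $V$ satisfies
$|V\cap\{R\circ F^{k-1}\ge t\}|\le C(\theta^k+|V|)t^{-a}$. Taking
$V=FW_i$ we get
$$
   |W_i\cap\{R\circ F^k\ge t\}|\le C(\theta^k\Lambda_i^{-1}+|W_i|)\,t^{-a}.
$$
Sum over the $i$ with $m\le R(W_i)<2m$, divide by $|W|$ and integrate
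with respect to $\hat\mu$. By \eqref{C2} and \eqref{Z},
\begin{multline*}
   \mu(m\le R<2m,\ R\circ F^k\ge t)\\
   \le Ct^{-a}\Bigl(\theta^km^{-b}\bigl(1+m^{a+1}\mu(R\ge cm)\bigr)
   +\mu(R\ge m)\Bigr).
\end{multline*}
It remains to use \eqref{tail} and sum over $m=s,2s,4s,\dots$
\end{proof}

\section{Proof of Theorem 1}
\label{secT1}

Here $M$ consists of the collisions with the scatterers, and $F$
reduces to the collision map of a Lorentz gas with infinite horizon.
The set where $R$ is large is a union of finitely many sequences of
cells $M_j$. We recall their properties from \cite[Section~7]{CZ05};
see also \cite{BSC,C99}.

On $M_j$ we have $R\asymp j$, and $\mu(M_j)=\cO(j^{-3})$. An unstable
curve meets $\bigcup_{j\ge m}M_j$ in a set of length $\cO(1/m)$, and
needs length at least $cj^{-2}$ to cross $M_j$. The part of
$W\cap M_j$ mapped into the $k$-th homogeneity strip is empty unless
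$k\ge cj^{1/4}$, and is expanded at least $cjk^2$ times. Hence $M_j$
contributes $\cO(j^{-5/4})$ to $\sum\Lambda_i^{-1}$.

\medskip\noindent\emph{Remark.}
The observables also see the collisions with $\partial\cR$, whose
order changes when a flight passes through a vertex of the grid. To
have (Y3), we add the corresponding stable curves to $\cS_1$. The
flights from $M_j$ meet a given line parallel to the corridor, and
contained in its closure, within a segment of bounded length. So only
a bounded number of the new curves meet each cell. The estimates
above and the linear complexity bound used in \cite{CZ05} therefore
change only by constant factors.

Nearly tangential collisions with $\partial\cR$ do not spoil (Y3)
either. A stable manifold of length $\eps$ in $M_j$ has length
$\cO(j\eps\cos\varphi+\eps)$ at such a collision, where $\varphi$ is
its initial angle. This is $\cO(\eps^{1/3})$, because
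$\cos\varphi=\cO(j^{-1/2})$ and, by homogeneity,
$\eps=\cO(\cos^{3/2}\varphi)$. Unstable manifolds are treated by time
reversal.
\medskip

The properties of the cells give \eqref{tail} and \eqref{C1} with
$a=1$. An unstable manifold that meets two cells of a sequence crosses
all the cells between them. So it meets at most
$C(1+m^2|W\cap\{R\ge cm\}|)$ cells with $j\asymp m$, and \eqref{C2}
holds with $b=5/4$. By Lemma~\ref{L8} and Theorem~\ref{T4}, it remains
to integrate $(f\circ\cF^n)\,g$ over $\cT_{n,0}$.

The part of $\cT_{n,0}$ in $M$ has measure $\cO(n^{-2})$. We lift the
rest to the plane modulo the period lattice. This is a fourfold
cover, which accounts for the factor $1/4$. A free flight with $n$
crossings makes an angle $\vartheta=\cO(1/n)$ with some corridor and
stays within $\cO(1/n)$ of it \cite{BSC}. Let $s$ be the coordinate
across this corridor, so that the strip is $0<s<s_*$.

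A segment with direction $\vartheta=\cO(1/n)$ and length $t=\cO(n)$
crosses $t/\tau+\cO(1)$ grid lines. Hence, if $x$ has coordinate $s$,
then $\cF^nx$ has coordinate $s'+\cO(1/n)$, where
$$
   s'=s+n\tau\vartheta .
$$
Discard the points for which $s$ or $s'$ is within $C/n$ of $0$, of
$s_*$, or of the coordinate of a grid vertex. There are finitely many
such values, and the discarded set has measure $\cO(n^{-2})$. It
includes the points for which $x$ or $\cF^nx$ lies on a grid line
parallel to $\mathbf e$; there $\cos\varphi=\cO(1/n)$. A remaining
point belongs to $\cT_{n,0}$ exactly when $s,s'\in(0,s_*)$.

Each crossing increases the label by $1$ modulo $q$. This is also
true for a grid line parallel to $\mathbf e$, crossed in either
direction, since in that case $q=2$. Let $z_i(s)$ be the point of
$\Sigma_i$ with coordinate $s$. If $x$ has label $i$, then
$$
   g(x)=g(z_i(s))+\cO(n^{-\eta}),\qquad
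   f(\cF^nx)=f(z_{i+n}(s'))+\cO(n^{-\eta}).
$$
Finally,
$\cos\varphi\,dr\,d\varphi=(1+\cO(1/n))\,ds\,ds'/(n\tau)$, and
$ds=\cos\varphi\,dr$ on $\Sigma_i$. So the corridor contributes
$B_n(\Sigma)/(4n)+\cO(n^{-1-\eta})$. \qed

\section{Proof of Theorem 2}
\label{secT2}

Here $M$ consists of all collisions with dispersing components and of
the first collision in each series on a focusing arc. Put
$\psi=\pi/2-|\varphi|$. On an arc of radius $\rho$ and length $L$, the
angle $\psi$ is preserved and the collision point advances by
$2\rho\psi$ at each step. The arc is shorter than a semicircle, so the
series ends when the point passes the end of the arc.

Thus a point of $M$ with large $R$ lies within $2\rho\psi$ of an end
of an arc, and
\beq\label{slide}
   R=\frac{L}{2\rho\psi}+\cO(1).
\eeq
On $\{R\ge m\}$, both $\psi$ and the distance to the end are
$\cO(1/m)$. As $\cos\varphi=\sin\psi$, and unstable manifolds are
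graphs over $r$, this gives \eqref{tail} and \eqref{C1} with $a=2$.

An unstable manifold crosses the cells $\{R=j\}$ in monotone order,
and each cell contributes $\cO(j^{-2})$ to $\sum\Lambda_i^{-1}$; see
\cite[Section~8]{CZ05}. Its slope $d\psi/dr$ is bounded. On a subcurve
$W'$ where $m\le R<2m$ we have $\cos\varphi\asymp1/m$, so $\psi$
varies by $\cO(m|W'|)$. By \eqref{slide}, $W'$ meets at most
$C(1+m^3|W'|)$ cells. This is \eqref{C2} with $b=2$.

By Lemma~\ref{L8} and Theorem~\ref{T4}, we again have to integrate
over $\cT_{n,0}$. This set consists of the points $x$ for which
$x,\cF x,\dots,\cF^nx$ lie on one arc. Orient the arc in the direction
of motion, and let $r$ and $r'=r+2\rho n\psi$ be the positions of $x$
and $\cF^nx$. They range over $0<r<r'<L$, and
$$
   d\mu=\frac{\sin\psi\,dr\,d\psi}{2|\pQ|}
   =\bigl(1+\cO(n^{-2})\bigr)\frac{(r'-r)\,dr\,dr'}{8|\pQ|\rho^2n^2}.
$$
Unless $r$ or $r'$ is within $C/n$ of an end of the arc, we have
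$g(x)=g_\Gamma(r)+\cO(n^{-\eta})$ and
$f(\cF^nx)=f_\Gamma(r')+\cO(n^{-\eta})$. The exceptional set has
measure $\cO(n^{-3})$. Summing over the oriented arcs completes the
proof. \qed

\section{Proof of Theorem 3}
\label{secT3}

Here $M$ consists of the first collisions in the series on each arc.
The statement is invariant under scaling, so let the (larger) arc have
radius $1$. Each curve $\Sigma_i$ of a band is then a segment of
length $L$, where $L=\ell$ in the straight stadium and
$L=2\pi/q-\gamma$ in a drive-belt. The angle $\varphi=\varphi_0$ is
constant on the band, and $\tau=2\cos\varphi_0$. We parametrize
$\Sigma_i$ by arc length as $z_i(s)$, $0\le s\le L$, so that
$\cF z_i(s)=z_{i+1}(s)$. We extend the coordinate $s$ slightly beyond
$[0,L]$ along $\pQ$.

\bigskip\noindent{\bf 7.1 Long excursions.}
Call a collision near a band \emph{regular} if it is with a flat side
of the straight stadium, or with the larger arc of a drive-belt.
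Otherwise call it a \emph{kick}. As long as the collisions are
regular, $s$ changes by a constant increment $\pm v$. The
\emph{speed} $v$ equals $2|\tan\varphi|$ in the straight stadium and
$2|\varphi-\varphi_0|$ in a drive-belt. Hence
\beq\label{mu}
   d\mu=(1+\cO(v))\,\frac{\cos\varphi_0}{4|\pQ|}\,ds\,dv .
\eeq
A maximal series of regular collisions that traverses a band with
small speed will be called a \emph{run}.

Every long series of collisions with one arc, or with the flat sides,
is either sliding, as in Section~\ref{secT2}, or a run. For the flat
sides this is clear; in a drive-belt such series have bounded length.

On an arc, the collision point rotates by a constant angle $\beta$.
Let $\gamma$ be the angle of the missing part of that circle. By
Dirichlet's theorem there is a reduced fraction $j/q$ with bounded $q$
such that $q|\beta-2\pi j/q|<\gamma$. The points of every $q$-th
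collision cannot jump over the missing part, so a series of length $m$
has $|\beta-2\pi j/q|=\cO(1/m)$. If $q=1$, the series is sliding. If
$q\ge2$, the orbit visits cyclically the vertices of a slowly rotating
regular $q$-gon, and the series ends once a vertex has spent $q$ steps
in the missing part. When $2\pi/q\le\gamma$ this happens within a
bounded time. When $2\pi/q>\gamma$ the series is a run.

\bigskip\noindent{\bf 7.2 Turns.}
Consider a run with speed $v$ that approaches the end $s=L$; the other
end is symmetric. In the straight stadium both curves $\Sigma_i$ reach
a junction of an arc and a flat side at $s=L$. In a drive-belt exactly
one does. So a kick is possible at every $p$-th collision. Continue
the arithmetic progression of the values of $s$ to the time of the
first kick. Its value there is $L+\xi v$ with $0<\xi\le p$, and we call
$\xi$ the \emph{phase}. With $\lambda=4p-1$, put
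$$
   h(\xi)=\begin{cases}
     \lambda-4(\lambda-1)\xi, & 0\le\xi\le p/\lambda,\\
     4\xi-1, & p/\lambda\le\xi\le p.
   \end{cases}
$$
Each linear piece has range $[1/\lambda,\lambda]$. So $h$ carries the
uniform distribution on $[0,p]$ to the uniform distribution on
$[1/\lambda,\lambda]$, and
\beq\label{Ey}
   \frac1p\int_0^p\frac{d\xi}{h(\xi)}
   =\frac{2\ln\lambda}{\lambda-1/\lambda}=y_\Sigma .
\eeq
For $p=1$ this transition law is well known \cite{AHO,BG}, and for
$p=2$ see \cite{CZ08,MZ}. The polygonal bands of drive-belts were
studied in \cite{DG} in connection with escape rates.

\begin{lemma}\label{L9}
Let $v$ be small. After one or two kicks the orbit begins a run along
the same band in the opposite direction, with speed $v'$, at signed
distance $e$ from the end. There is one kick if $\xi$ exceeds a
threshold $p/\lambda+\cO(v)$, and there are two otherwise. On each of
these two branches, $v'/v$ and $e/v$ are smooth functions of $(v,\xi)$
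up to $v=0$, with bounded derivatives, and at $v=0$ the ratio $v'/v$
is the corresponding linear piece of $h$.
\end{lemma}

\begin{proof}
Along an orbit with constant angle $\varphi_0$ and free path
$2\cos\varphi_0$, the linearized law of reflection is
$$
   dr_{k+1}+2\,dr_k+dr_{k-1}=4\varkappa_k\,dr_k,
$$
where $\varkappa_k=1$ on an arc of radius $1$ and $\varkappa_k=0$ on a
flat side. We have $ds=\pm dr$, with alternating sign in the straight
stadium and constant sign in a drive-belt. In both cases, to first
order, the increment of $s$ is unchanged at a regular collision and
changes by $-4(s-L)$ at a kick.

In this approximation, the first kick changes the increment to
$v(1-4\xi)$, and $p$ steps later $s-L=v(p-\lambda\xi)$. If
$\xi>p/\lambda$, there is no further kick and $v'=v(4\xi-1)$.
Otherwise a second kick changes the increment to
$$
   v(1-4\xi)-4v(p-\lambda\xi)=-v\bigl(\lambda-4(\lambda-1)\xi\bigr).
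$$
After $p$ more steps $s-L\le-vp/\lambda$, as one checks at $\xi=0$ and
$\xi=p/\lambda$. So there is no third kick.

For each of the two itineraries, the true dynamics is a fixed
composition of analytic maps. In the coordinates $(s-L,\pm v)$ it
fixes the origin, and it is applied to the point $v\cdot(\xi-1,1)$.
After division by $v$ the result is analytic in $(v,\xi)$, and at
$v=0$ it equals the linear approximation. The same applies to the
positions that decide the itinerary, which gives the threshold.
\end{proof}

We call the passage from one run to the next a \emph{turn}. It has
bounded length and contains one or two visits to $M$, counting the
first collision of the new run. It multiplies the speed by
$h(\xi)+\cO(v)\in[1/(4p),4p]$. Every collision, including a kick,
advances the index $i$ by one. By time reversal, a slow run is also
preceded by a turn and another run.

On each branch the next phase is
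\beq\label{next}
   \xi'\equiv\text{const}-(L-e)/v'\pmod p .
\eeq
Consider a curve of orbits parametrized by $\xi$, on which
$dv/d\xi=\cO(\eps v)$ for some small $\eps\ge v$. Lemma~\ref{L9} and
\eqref{next} give
\beq\label{der}
   \frac{dv'}{d\xi}=v\,h'(\xi)\,(1+\cO(\eps)),\qquad
   \frac{d\xi'}{d\xi}=\frac{L\,v\,h'(\xi)}{(v')^2}\,(1+\cO(\eps)).
\eeq

\bigskip\noindent{\bf 7.3 The induced map.}
We verify \eqref{tail}, \eqref{C1} and \eqref{C2} with $a=b=1$. The
sliding cells satisfy the estimates of Section~\ref{secT2}
\cite[Section~9]{CZ05}, and these are stronger than needed. The points
of $M$ that start a run of length at least $m$ lie within $\cO(1/m)$
of finitely many points. This gives \eqref{tail}.

Let an unstable manifold $W$ contain such a point. The maps $F^{-1}$
and $F^{-2}$ are smooth on $W$, so the preceding run has the same
length for all points of $W$. Its speed $v=\cO(1/m)$ is therefore
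constant on $W$ up to a factor $1+\cO(v)$, and $|W|=\cO(v)$. This
gives \eqref{C1}.

Along the preceding run, the $s$-component of an unstable vector grows
in absolute value by $|dv|$ at each step. So $dv=\cO(v)\,ds$ at its
end. Thus $W$ is parametrized by $\xi$ with $dv/d\xi=\cO(v^2)$, and
\eqref{der} holds with $\eps=v$. The proof of Lemma~\ref{L9} gives the
following values, up to factors $1+\cO(v)$.

In the straight stadium the point of $M$ is the first kick, where
$|ds|=v|d\xi|$. So $|dv'|/|ds|$ is $4$ or $8$. In a drive-belt the
point of $M$ follows the last kick, and $|ds|/(v|d\xi|)$ is $3$ after
one kick and $3\lambda-4$ after two. So $|dv'|/|ds|$ is $4/3$ or
$4(\lambda-1)/(3\lambda-4)>4/3$.

If the new run has length $j$, then $|ds|=j|dv'|$ at the kick that
ends it. In a drive-belt this is multiplied by $3$ at the following
collision. In all cases
\beq\label{4j}
   \Lambda_i\ge(4-o(1))\,j .
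\eeq
By \eqref{der}, $(L-e)/v'$ is monotone on each branch. Where
$j\asymp m$, its derivative with respect to length is $\cO(m^2)$. So
there are at most $C(1+m^2|W\cap\{R\ge m\}|)$ components with
$m\le R<2m$. Together with \eqref{4j} this proves \eqref{C2}.

\medskip\noindent\emph{Remark.}
The list of singularities of a drive-belt in \cite[Section~9]{CZ05}
mentions only the band with $q=2$. When $\gamma<2\pi/3$ there are
others, and the one-step expansion estimate must be checked for them
too. On $W$ as above, the lengths $j$ lie in one residue class modulo
$q$, each occurs once, and their ratios are at most $\lambda^2+o(1)$.
By \eqref{4j}, the components that start long runs satisfy
$$
   \sum\Lambda_i^{-1}\le\frac{\ln\lambda^2}{4q}+o(1)
   =\frac{2\ln\lambda}{\lambda+1}+o(1)<1 .
$$
This is the assumption on secondary singularities of
\cite[Section~6]{CZ05}; the curve separating the two branches is
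counted as primary. The rest of the argument there does not depend on
the list of bands.

\bigskip\noindent{\bf 7.4 Trapped points.}
Put $N=n^{1/100}$ and $V=N^2/n$. Let $K=\lfloor c\ln n\rfloor$, with
$c$ so small that $(4p)^K\le N^{1/2}$ for every band. By
Lemma~\ref{L8} and Theorem~\ref{T4},
\beq\label{loc}
   \cC_n(f,g)=\int_{\cT_{n,K}}(f\circ\cF^n)\,g\,d\mu+\cO(n^{-1-\delta}).
\eeq
For $0\le k\le K$, let $U_k(\Sigma)$ consist of the points $x$ in a
run along $\Sigma$ with speed $v_0\le N/n$ such that $\cF^nx$ lies in
the run reached after $k$ turns. The successive speeds
$v_0,\dots,v_k$ are at most $V$. These sets are disjoint, and
$U_k(\Sigma)\subset\cT_{n,K}$ for $k\le K/2$.

Conversely, if $x\in\cT_{n,K}$, then $x,\dots,\cF^nx$ contains a
series of length at least $cn/K$. The points for which this series is
sliding have measure at most
$$
   C\sum_{m\ge cn/K}(m+n)\,m^{-4}=\cO(K^3n^{-2}).
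$$
Otherwise the series belongs to a run of speed $\cO(K/n)$. Apply
Lemma~\ref{L9} forward and backward. The whole orbit segment then
consists of runs and turns, with at most $K$ complete turns, and all
the speeds are at most $N/n$. If $x$ or $\cF^nx$ belongs to a turn,
then it is within $\cO(V)$ of one of finitely many points, which
happens on a set of measure $\cO(V^2)$. So $\cT_{n,K}$ is covered by
the sets $U_k(\Sigma)$, $k\le K$, up to measure $\cO(V^2)$.

We shall prove that, uniformly in $k\le K$,
\beq\label{Uk}
   \int_{U_k(\Sigma)}(f\circ\cF^n)\,g\,d\mu
   =\cO(n^{-1-\delta})+\frac{B_n(\Sigma)}n\cdot
   \begin{cases}1,&k=0,\\ 2y_\Sigma^k,&k\ge1.\end{cases}
\eeq
The proof does not use the zero means. Taking $f=g=1$ shows that the
sets with $K/2<k\le K$ have total measure $\cO(n^{-1-\delta})$. Since
$1+2\sum_{k\ge1}y^k=(1+y)/(1-y)$, the theorem follows from \eqref{loc}
and \eqref{Uk}.

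\bigskip\noindent{\bf 7.5 Proof of \eqref{Uk}.}
Since $\tau=2\cos\varphi_0$,
\beq\label{Bn2}
   B_n(\Sigma)=\frac{\cos\varphi_0}{4|\pQ|}\sum_i
   \int_0^Lf(z_{i+n}(s))\,ds\int_0^Lg(z_i(s))\,ds .
\eeq
For $k=0$, \eqref{Uk} follows from \eqref{mu} by the substitution
$s'=s\pm nv$.

Let $k\ge1$. Fix the index $i$, the position $s$ and the direction of
the initial run, and let $d_0$ be the distance to the end ahead. We
discard the points with $d_0<N^{-2}$, which have measure
$\cO(N^{-1}n^{-1})$. The remaining variable is $u=nv_0$. We may assume
$u\in[d_0,N]$, because for $u<d_0$ there is no turn by time $n$. Let
$\xi_1(u),\dots,\xi_k(u)$ be the phases of the first $k$ turns,
whether or not these occur before time $n$. They are almost
independent and uniform in the following sense.

\begin{lemma}\label{L10}
Let $\Psi$ be a function on $[d_0,N]\times[0,p]^k$ whose supremum and
Lipschitz constant (in the maximum norm) are at most $1$. Then
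$$
   \int_{d_0}^N\Psi(u,\xi_1(u),\dots,\xi_k(u))\,du
   =\int_{d_0}^N\!\int_{[0,p]^k}\Psi(u,\xi)\,\frac{d\xi}{p^k}\,du+\cO(N^7/n).
$$
\end{lemma}

\begin{proof}
Put $\eps=N^4/n$. We construct nested families of intervals in
$[d_0,N]$, of ranks $j=1,\dots,k$. On an interval of rank $j$, the
phase $\xi_j$ will run once over $(0,p)$, we will have
$|dv_{j-1}/d\xi_j|\le\eps v_{j-1}$, and $du/d\xi_j$ will be constant
up to a factor $1+\cO(j\eps)$.

We have $\xi_1\equiv\text{const}-nd_0/u$, so
$du/d\xi_1=u^2/(nd_0)\le\eps u$. The intervals on which $\xi_1$ makes
a full sweep have the required properties. Their lengths are
$\cO(\eps N)$, and they leave out a set of length $\cO(\eps N)$.

On an interval of rank $j$, \eqref{der} shows that
$|d\xi_{j+1}/d\xi_j|\asymp1/v_j\ge1/V$ on both branches. So the
interval splits into intervals where $\xi_{j+1}$ makes a full sweep,
to which we give rank $j+1$, and at most four others. On each of these
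pieces $\xi_j$ varies by $\cO(V)$. By \eqref{der},
$d\xi_{j+1}/d\xi_j$ is then constant up to a factor $1+\cO(\eps)$, and
$|dv_j/d\xi_{j+1}|\le Cv_j^2\le\eps v_j$. This completes the
induction, with constants independent of $j$. The intervals of rank
$j$ leave out a set of length $\cO(j\eps N)$.

On an interval of rank $j$, the variables $u,\xi_1,\dots,\xi_{j-1}$
vary by $\cO(\eps N)$, and $\xi_j$ is uniformly distributed up to a
factor $1+\cO(j\eps)$. Take a function of $u,\xi_1,\dots,\xi_j$ with
supremum and Lipschitz constant at most $1$. Replacing it by its
average over $\xi_j$ preserves these bounds and changes its integral
over $[d_0,N]$ by $\cO(j\eps N^2)$. Doing this for $j=k,\dots,1$ costs
$\cO(K^2\eps N^2)=\cO(N^7/n)$.
\end{proof}

Put $H_j=h(\xi_1)\cdots h(\xi_j)$. Then $N^{-1/2}\le H_j\le N^{1/2}$
and $v_j=v_0H_j(1+\cO(KV))$. The run after the $k$-th turn begins at
time
$$
   \frac{d_0}{v_0}+\sum_{j=1}^{k-1}\frac L{v_j}+\cO(k).
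$$
Extend its arithmetic progression, forward or backward, to time $n$.
The resulting signed distance from the end where that turn took place
is $D(u,\xi)+\cO(N^5/n)$, where
$$
   D(u,\xi)=H_k\Bigl(u-d_0-L\sum_{j=1}^{k-1}H_j^{-1}\Bigr).
$$
Up to margins of width $\cO(V)$, the point belongs to $U_k(\Sigma)$
exactly when this distance lies in $(0,L)$.

For $0<t<L$, let $G(t)$ be the value of $f$ at the point of
$\Sigma_{i+n}$ at distance $t$ from that end. Put $G(t)=0$ for all
other $t$. Smoothing $G$ from above and from below at scale $1/N$, we
obtain bounded functions $G^\pm$ supported in $[-2/N,L+2/N]$, with
Lipschitz constants $\cO(N)$, such that
$$
   G^-(D)\le1_{U_k(\Sigma)}\cdot f\circ\cF^n\le G^+(D),\qquad
   \int|G^\pm-G|\,dt=\cO(N^{-\eta}).
$$
The functions $G^\pm\circ D$ have Lipschitz constants $\cO(N^4)$, so
Lemma~\ref{L10} applies to them with an error $\cO(N^{11}/n)$.

For fixed $\xi$, the function $D$ is linear in $u$ with slope $H_k$.
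It is at most $0$ at $u=d_0$ and exceeds $L+1$ at $u=N$. Therefore
$$
   \int_{d_0}^NG^\pm(D(u,\xi))\,du
   =H_k^{-1}\Bigl(\int_0^LG\,dt+\cO(N^{-\eta})\Bigr).
$$
By \eqref{Ey}, the average of $H_k^{-1}$ over $\xi$ is $y_\Sigma^k$.
We conclude that
$$
   \int1_{U_k(\Sigma)}\cdot f\circ\cF^n\,dv_0
   =\frac{y_\Sigma^k}n\int_0^Lf(z_{i+n}(s'))\,ds'+\cO(N^{-\eta}n^{-1}).
$$
Also $g(x)=g(z_i(s))+\cO(V^\eta)$ unless $s$ is within $\cO(V)$ of an
end. Multiply by $g$, integrate over $s$ using \eqref{mu}, and sum
over $i$ and the two directions. In view of \eqref{Bn2}, this gives
\eqref{Uk}. Theorem~\ref{T3} is proved. \qed

\section{Other examples and open questions}

Some hypothesis such as \eqref{pair} is needed in Theorem~\ref{T4},
even for the bound $\cO(n^{-a})$. Let $\cM$ itself be a tower over a
Bernoulli shift, in which the symbol $k\ge1$ has probability
proportional to $2^{-k}/k$. Give this symbol $\sigma=k$ and
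$R_i=\lfloor2^{k/(a+1)}\rfloor$ for all $i$. Then (Y1), (Y2) and
\eqref{tail} hold. If $n$ is half the height of the $k$-th column,
then
$$
   \sum_{j>n}\IP(\Phi>j)\ge cn2^{-k}/k\ge c\,(\ln n)^an^{-a}.
$$
By \eqref{renewal}, used with an exponent slightly less than $a$, the
autocorrelation of the indicator of the base has the same lower bound.
So a logarithmic factor is unavoidable in the generality of
\cite[Theorem~4]{CZ05}.

Our results have two limitations concerning the tables. Theorem~1 of
\cite{CZ05} also allows scatterers with corners, under a complexity
assumption, and we have not treated these. A particle that leaves a
corridor at a corner may enter another one at a comparable angle, so
we expect the leading coefficient to depend on such connections. Also,
Theorem~\ref{T2} keeps the genericity assumption of \cite{CZ05}. It
enters only through the estimates for the induced map that we quote
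from there.

Theorem~\ref{T4} is not tied to the tables considered here. Dispersing
billiards with cusps or with flat points are natural next cases, and
the main task there is to evaluate the integral over $\cT_{n,K}$. We
have made no attempt to find the best value of $\delta$, and we do not
know the true order of the correlations when the leading coefficient
vanishes. Finally, our proof uses renewal theory in discrete time. The
corresponding asymptotics for the billiard flows would require an
analogue of Lemma~\ref{L7} in continuous time.

\end{document}
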